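# Minimal and proximal shift spaces separating $\bar d$-stability, $\bar d$-shadowing and vague specification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vague specification implies $\bar d$-shadowing, and $\bar d$-shadowing implies $\bar d$-stability. We show that neither implication can be reversed, even for minimal or proximal shift spaces. Every mixing shift of finite type contains, at every entropy strictly between zero and its own, minimal mixing subshifts of each of the three resulting kinds. If it has a fixed point, it also contains proximal ones. In particular, average shadowing does not imply asymptotic average shadowing, which answers a question of Kulczycki, Kwietniak and Oprocha. A mixing $\bar d$-stable shift need not be $\bar d$-approachable, which answers a question of Can, Konieczny, Kupsa and Kwietniak. Invariant measures do not detect these differences: a shift space is $\bar d$-stable exactly when it has the same invariant measures as some shift space with vague specification.

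---

Let $\mathscr A$ be a finite alphabet and let $X\subseteq\mathscr A^\infty$ be a shift space. A sequence assembled from long words of $X$ usually lies outside $X$, and one may ask whether it can be moved into $X$ by changing a small proportion of its symbols. Three properties express this. Kamae's *vague specification* [Ka] asks for changes of density zero when the words get longer and longer. The *$\bar d$-shadowing property* of Konieczny, Kupsa and Kwietniak [KKK] asks for changes of small upper density. Austin's *$\bar d$-stability* [A], which we write as $\bar d_{\mathcal M}$-stability, asks the corresponding question for invariant measures.

Can and Trilles [CT] identified vague specification with Gu's asymptotic average shadowing property [G]. For surjective shift spaces they also identified $\bar d$-shadowing with Blank's average shadowing property [B]. By [CT], [WOC] and [CKKK, Proposition 3],
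$$\text{vague specification}\ \Longrightarrow\ \bar d\text{-shadowing}\ \Longrightarrow\ \bar d_{\mathcal M}\text{-stability}.\tag{1}$$

Can, Konieczny, Kupsa and Kwietniak [CKKK, Theorem 28], using an idea of Oprocha, constructed a minimal mixing shift space with positive entropy and $\bar d$-shadowing. They also gave a proximal example; an earlier one is in [KŁO]. By [CT], the examples of [CKKK] have vague specification, so they do not distinguish the properties in (1).

Whether the first implication reverses is part of Question 10.3 of Kulczycki, Kwietniak and Oprocha [KKO]. It was reduced in [CT] to a question about Besicovitch completeness, and an incomplete system was recently found by Can and Kulczycki [CK]. Whether the second implication reverses for chain mixing shift spaces is asked in [CKKK, Section 2].

Our main result, Theorem 14, extends the existence theorem of [CKKK] and answers both questions negatively. Let $Y$ be a mixing shift of finite type, let $0<h_0<h(Y)$, and let $\varepsilon>0$. We find a minimal mixing $X\subseteq Y$ with
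$$h(X)=h_0\qquad\text{and}\qquad \bar d^H(X,Y)<1-h_0/h(Y)+\varepsilon,$$
which is of any prescribed one of the following types:

- **type I:** $X$ has vague specification;
- **type II:** $X$ has $\bar d$-shadowing but not vague specification;
- **type III:** $X$ is $\bar d_{\mathcal M}$-stable but does not have $\bar d$-shadowing.

If $Y$ has a fixed point, $X$ can be made proximal instead of minimal. The range of $h_0$ cannot be enlarged. It follows that every surjective shift space with $\bar d$-shadowing is a $\bar d^H$-limit of minimal ones.

Section 1 fixes the notation. In Section 2 we prove that both implications in (1) do reverse if one may enlarge $X$ without adding invariant measures, and we answer the four questions in [CKKK, Remark 11]. In Section 3 we prove that the Hausdorff distance between two shift spaces with $\bar d$-shadowing equals the distance between their simplices of invariant measures. This equality is announced in the abstract of [CKKK], while Theorem 12 there gives a bound of square-root type. The examples are constructed in Section 4. Those of type III also show that the approximation criterion [CKKK, Theorem 18] is false as stated (Remark 17); we do not use it. References to [CKKK] follow the numbering of the arXiv version.

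## 1. Definitions

### 1.1. Words and distances

Shift spaces are one-sided until Section 4. We write $\mathcal B(X)$ for the language of $X$, $\mathcal B_n(X)$ for its words of length $n$, and $h(X)$ for its topological entropy. The $n$-th *Markov approximation* of $X$ is obtained by forbidding the words of length $n+1$ outside $\mathcal B(X)$. We abbreviate "shift of finite type" to SFT and refer to [LM] for standard facts.

Let $d_{\rm Ham}$ be the normalised Hamming distance, and put
$$\bar d(x,y)=\limsup_{n\to\infty}d_{\rm Ham}(x_{[0,n)},y_{[0,n)}),\qquad d^*(x,y)=\sup_{n\ge1}d_{\rm Ham}(x_{[0,n)},y_{[0,n)}).$$
Unlike $\bar d$, the function $d^*$ is lower semicontinuous in the product topology. For $t\le1/2$, a closed Hamming ball of radius $t$ in $\mathscr A^n$ has at most $e^{n\psi(t)}$ elements, where
$$\psi(t)=-t\log t-(1-t)\log(1-t)+t\log|\mathscr A|.$$
We denote by $E_X(w)$ the least number of symbols of a word $w$ that must be changed to obtain a word in $\mathcal B(X)$.

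### 1.2. Invariant measures

Let $\mathcal M_\sigma(X)$ be the set of invariant probability measures on $X$, and let $V(x)$ be the set of measures generated by $x$ along subsequences. The *measure center* $X^+$ is the smallest subshift carrying all of $\mathcal M_\sigma(X)$.

Ornstein's distance $\bar d_{\mathcal M}(\mu,\nu)$ is the infimum of $\xi(x_0\ne y_0)$ over joinings $\xi$ of $\mu$ and $\nu$. It is a complete metric, entropy is uniformly continuous with respect to it, and $|\mu[u]-\nu[u]|\le|u|\,\bar d_{\mathcal M}(\mu,\nu)$; see [S]. The Hausdorff distances induced by $\bar d_{\mathcal M}$ and $\bar d$ satisfy, by [KKK],
$$\bar d^H_{\mathcal M}(\mathcal M_\sigma(X),\mathcal M_\sigma(Y))\le\bar d^H(X,Y).\tag{2}$$

### 1.3. Tracing properties

An *$N$-concatenation* for $X$ is a finite or infinite concatenation of words from $\mathcal B(X)$, each of length at least $N$. Let $\beta^X_\ell(y)$ be the upper density of $\{i:y_{[i,i+\ell)}\notin\mathcal B(X)\}$. We call $y$ a *vague pseudo-orbit* for $X$ if $\beta_\ell^X(y)=0$ for all $\ell$. The shift space $X$

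- has *vague specification* if for every vague pseudo-orbit $y$ there is $x\in X$ with $\bar d(x,y)=0$;
- has *$\bar d$-shadowing* if for every $\varepsilon>0$ there is $N$ such that $\bar d(y,X)<\varepsilon$ for all infinite $N$-concatenations $y$;
- is *$\bar d_{\mathcal M}$-stable* if for every $\varepsilon>0$ there are $\ell$ and $\delta>0$ such that $\bar d_{\mathcal M}(\nu,\mathcal M_\sigma(X))<\varepsilon$ whenever $\nu$ is invariant and $\nu(y_{[0,\ell)}\in\mathcal B(X))>1-\delta$.

The first condition is the symbolic form of asymptotic average shadowing. Indeed, an asymptotic average pseudo-orbit $(x^{(n)})$ gives the vague pseudo-orbit $y_n=x^{(n)}_0$. Conversely, given $y$, one takes for $x^{(n)}$ a point of $X$ nearest to $\sigma^ny$.

Stability depends only on $\mathcal M_\sigma(X)$, and every mixing SFT is stable [CKKK, Corollary 4 and Proposition 6]. We call $X$ *$\bar d$-approachable* if its Markov approximations converge to it in $\bar d^H$. By [KKK, Theorem 6], $X$ is chain mixing and $\bar d$-approachable if and only if it is surjective and has $\bar d$-shadowing.

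**Lemma 1.** *Suppose that for every $\varepsilon>0$ there is $N$ such that each infinite $N$-concatenation $y$ satisfies $d^*(x,y)\le\varepsilon$ for some $x\in X$. Then $X$ has vague specification.*

*Proof.* Let $N_k$ correspond to $\varepsilon=2^{-k}$, and let $y$ be a vague pseudo-orbit. Choose $0=t_0<t_1<\cdots$ such that, for $k\ge1$, we have $N_k\mid t_k-t_{k-1}$, $t_k\ge N_{k+1}$, and
$$|\{i<n:y_{[i,i+N_{k+1})}\notin\mathcal B(X)\}|\le 2^{-k}n/N_{k+1}\qquad(n\ge t_k).$$

We modify $y$ in steps. Before step $k$, the prefix of length $t_{k-1}$ is in $\mathcal B(X)$ and the rest is untouched. Cut $[t_{k-1},t_k)$ into blocks of length $N_k$, and replace each block outside $\mathcal B(X)$ by one in $\mathcal B(X)$. The prefix of length $t_k$ is now an $N_k$-concatenation. Use the hypothesis to replace it by a word of $X$, changing a proportion at most $2^{-k}$ of each of its prefixes.

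For $k\ge2$, step $k$ changes at most $3\cdot2^{-k}\min(n,t_k)$ symbols in $[0,n)$. Any limit point $x$ of the modified sequences lies in $X$. It differs from $y$ in at most $t_1+3\sum_k2^{-k}\min(n,t_k)=o(n)$ places of $[0,n)$. ∎

## 2. $\bar d$-stability vs. vague specification

Let $\widehat X$ consist of the sequences in which every subword $w$ is a concatenation of at most $2+\sqrt{2|w|}$ words from $\mathcal B(X)$. This is a shift space containing $X$.

In a word from $\mathcal B_m(\widehat X)$, all but at most $\ell(2+\sqrt{2m})$ positions begin a word from $\mathcal B_\ell(X)$. Hence $\mathcal M_\sigma(\widehat X)=\mathcal M_\sigma(X)$. Averaging over windows of length $m$ also gives
$$\beta_\ell^X(y)\le\beta_m^{\widehat X}(y)+\ell(2+\sqrt{2m})/m.\tag{3}$$

**Theorem 2.** *For a shift space $X$ the following are equivalent.*

*(a) $X$ is $\bar d_{\mathcal M}$-stable.*

*(b) For every $\varepsilon>0$ there is $N$ such that $E_X(w)\le\varepsilon|w|$ for all finite $N$-concatenations $w$.*

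*(c) $\widehat X$ has vague specification and $\bar d$-shadowing.*

*(d) Some shift space with $\bar d$-shadowing has the same invariant measures as $X$.*

*Proof.* (a)⇒(b). Take $\ell,\delta$ for $\varepsilon$, and let $N>\ell/\delta$. If $w$ is an $N$-concatenation, the invariant measure on the orbit of $w^\infty$ gives mass at least $1-\ell/N$ to the words of $\mathcal B_\ell(X)$. It therefore has a joining of cost less than $\varepsilon$ with a measure on $X$.

Thus, for each $n$, some subword of $w^\infty$ of length $n$ differs from a word of $X$ in at most $\varepsilon n$ places. This subword contains at least $n/|w|-2$ disjoint copies of $w$. So $(n/|w|-2)E_X(w)\le\varepsilon n$, and we let $n\to\infty$.

(b)⇒(c). Fix $\varepsilon$ and the corresponding $N$. For any sequence $y$ and any interval $I$ with $|I|\ge N$,
$$E_X(y_I)\le\varepsilon|I|+2N\,|\{i\in I:y_{[i,i+2N)}\notin\mathcal B(X)\}|.\tag{4}$$
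To see this, cut $y_I$ into blocks with lengths in $[N,2N)$, replace the blocks outside $\mathcal B(X)$, and apply (b).

Partition $\mathbb N_0$ into consecutive intervals $I_1,I_2,\dots$ with $|I_j|=j$. Let $\pi(y)$ be obtained by replacing each $y_{I_j}$ with a nearest word of $X$. An interval of length $n$ contains at most $\sqrt{2n}$ of the $I_j$, so $\pi(y)\in\widehat X$. Since $|I_j|=o(\min I_j)$, inequalities (3) and (4) give, for every $m$,
$$\bar d(y,\pi(y))\le\varepsilon+2N\beta_m^{\widehat X}(y)+4N^2(2+\sqrt{2m})/m.$$

If $y$ is a vague pseudo-orbit for $\widehat X$, let $m\to\infty$ and then $\varepsilon\to0$. This proves vague specification. If $y$ is an $M$-concatenation for $\widehat X$, then $\beta_m^{\widehat X}(y)\le m/M$. Choosing first $m$ and then $M$ large proves $\bar d$-shadowing.

Finally, (c)⇒(d) is immediate, and (d)⇒(a) follows from the second implication in (1). ∎

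**Remark 3.** Condition (b) is a symbolic form of Yaari's *partial shadowing* [Y]. That property requires that a finite sequence $x^{(0)},\dots,x^{(r)}$, whose jumps are smaller than $\delta$ outside a proportion less than $\delta$ of the times, be $\varepsilon$-traced outside a proportion less than $\varepsilon$ of the times.

To deduce it from (b), put $y=x^{(0)}_0\cdots x^{(r-1)}_0x^{(r)}$. For large fixed $N$ and small $\delta$, we have $y_{[i,i+2N)}=x^{(i)}_{[0,2N)}$ for all but $2N\delta r$ indices $i\le r$. If $r\ge N$, then (4) with $I=[0,r]$ supplies a tracing point. If $r<N$, the point $x^{(0)}$ itself traces the sequence.

**Proposition 4.** *If $X$ is $\bar d_{\mathcal M}$-stable, then $X^+$ is topologically mixing. Unless $X^+$ is a single fixed point, $X$ has positive entropy and is not uniquely ergodic.*

*Proof.* We may assume $X=X^+$. Given $u,v\in\mathcal B(X)$, choose $\mu\in\mathcal M_\sigma(X)$ with $\gamma=\mu[u]\mu[v]>0$, and put $\ell=|u|+|v|$. Sample two words $U,U'$ of length $n\ge2\ell$ independently according to $\mu$. For some outcome, there are at least $\gamma n/2$ positions at which $u$ occurs in $U$ and $v$ occurs in $U'$.

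For large $n$, Theorem 2(b) turns $UU'$ into a word of $X$ with at most $\gamma n/(4\ell)$ changes. Each change spoils at most $\ell$ of these positions. So some word of $X$ contains $u$ and $v$ starting exactly $n$ places apart, which proves mixing.

Suppose that $X$ uses two distinct symbols. Take them as $u,v$, and take $N$ in Theorem 2(b) for $\varepsilon=\gamma/10$. The same sampling gives $U,U'\in\mathcal B_N(X)$ with $d_{\rm Ham}(U,U')\ge\gamma$. A greedy choice yields $e^{\kappa m}$ binary words of length $m$ at mutual distances at least $1/4$, where $\kappa>0$ is absolute. The corresponding concatenations of $U,U'$ are $\gamma/4$ apart, so they remain distinct after being corrected to words of $X$. Hence $h(X)\ge\kappa/N$.

For a long word $w\in\mathcal B(X)$, stability makes the periodic measure of $w^\infty$ arbitrarily $\bar d_{\mathcal M}$-close to $\mathcal M_\sigma(X)$. So $X$ also carries measures of arbitrarily small entropy. ∎

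**Remark 5.** This answers three of the questions in [CKKK, Remark 11]. A nontrivial periodic orbit is never stable, an infinite strictly ergodic shift is never stable, and every stable shift is mixing on its measure center. For the fourth, the binary shift of sequences with at most one $1$ is stable and differs from its measure center $\{0^\infty\}$.

## 3. Equality of $\bar d^H$ and $\bar d^H_{\mathcal M}$

**Theorem 6.** *If $Y$ has $\bar d$-shadowing, then every $x\in\mathscr A^\infty$ satisfies*
$$\bar d(x,Y)=\sup_{\mu\in V(x)}\bar d_{\mathcal M}(\mu,\mathcal M_\sigma(Y)).$$

*Proof.* Call the right-hand side $a$. Let $y\in Y$ and $\mu\in V(x)$. Along a suitable subsequence, $(x,y)$ generates a joining of $\mu$ with a measure on $Y$, of cost at most $\bar d(x,y)$. Hence $\bar d(x,Y)\ge a$.

For the converse, take $N$ for a given $\varepsilon$ in the definition of $\bar d$-shadowing. The function $f(z)=E_Y(z_{[0,N)})/N$ is continuous. Integrating against joinings shows that $\int f\,d\mu\le\bar d_{\mathcal M}(\mu,\mathcal M_\sigma(Y))$ for every invariant $\mu$. Therefore
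$$\limsup_{n\to\infty}\frac1n\sum_{i<n}f(\sigma^ix)\le a.$$

Fix $q\ge4$ and partition $\mathbb N_0$ into intervals of length $qN$. For $0\le s<N$, cut such an interval $I$ into a piece of length $N+s$, then $q-3$ pieces of length $N$, and then a piece of length $2N-s$. Averaging over $s$ shows that, for some $s$, the middle pieces of $x_I$ can be turned into words of $Y$ with at most $\sum_{i\in I}f(\sigma^ix)$ changes. The two end pieces need at most $3N$ changes.

Doing this in each interval gives an $N$-concatenation for $Y$ within $\bar d$-distance $a+3/q$ of $x$. So $\bar d(x,Y)\le a+3/q+\varepsilon$. ∎

**Corollary 7.** *If $X$ and $Y$ have $\bar d$-shadowing, then*
$$\bar d^H(X,Y)=\bar d^H_{\mathcal M}(\mathcal M_\sigma(X),\mathcal M_\sigma(Y)).$$
*Conversely, if $X$ is $\bar d_{\mathcal M}$-stable and this equality holds for every $Y$ with $\bar d$-shadowing, then $X$ has $\bar d$-shadowing.*

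*Proof.* The first statement follows from Theorem 6 and (2). For the second, take $Y=\widehat X$, which gives $\bar d^H(X,\widehat X)=0$. An $N$-concatenation for $X$ is also one for $\widehat X$. For large $N$ it is therefore close to $\widehat X$, and hence to $X$. ∎

## 4. Minimal and proximal examples of the three types

In this section sequences are indexed by $\mathbb Z$, while $\bar d$ and $d^*$ still use only nonnegative coordinates. Deleting the negative coordinates identifies two-sided shift spaces with surjective one-sided ones and preserves all the properties under discussion.

We intersect a decreasing sequence of mixing SFTs. At each stage we force a word to occur with bounded gaps. This is a familiar way to obtain minimality; compare [CKKK, Section 4.2] and [T].

For types II and III we also impose a rule on approximate copies of a very long word $w_k$. The words $w_k$, placed at the origin, will form a vague pseudo-orbit. The rules can be enforced by changes of tiny density, but they restrict how well this pseudo-orbit can be traced.

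### 4.1. Planting words

Let $Z$ be a mixing SFT. Call $g$ a *gap* for $Z$ if $Z$ is defined by forbidden words of length at most $g$, and any two words of $Z$ can be joined in $\mathcal B(Z)$ by a word of any prescribed length at least $g$. All large integers are gaps.

To *plant* $v\in\mathcal B(Z)$ at position $p$ in $x\in Z$, do nothing if $v$ already occurs at $p$. Otherwise replace $x_{[p-g,p+|v|+g)}$ by $avb$, where $(a,b)$ is the lexicographically first pair of words of length $g$ for which
$$x_{[p-2g,p-g)}\,avb\,x_{[p+|v|+g,p+|v|+2g)}\in\mathcal B(Z).$$
This is a local operation. It can be performed simultaneously at positions that are at least $|v|+4g$ apart, and the result lies in $Z$.

We will use the following standard observation. If $W\subseteq Z$ is the image of a mixing SFT under a sliding block code, then $W$ is mixing, and so are its Markov approximations. They eventually lie in $Z$ and agree with $W$ on words of any given length. Their entropies converge to $h(W)$.

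An *$L$-grid* is a set $T\subseteq\mathbb Z$, unbounded in both directions, whose consecutive elements differ by $L$ or $L+1$. The indicator functions of $L$-grids form a mixing SFT. Given $\alpha\in(0,1)$, put
$$F(T)=\bigcup_{t\in T}[t-\lfloor\alpha L\rfloor,t).$$

**Lemma 8.** *Let $Z$ be a mixing SFT, $z\in Z$, $\alpha\in(0,1)$ and $\tau>0$. For every sufficiently large $L$ there is a mixing SFT $Z'\subseteq Z$ such that:*

*(a) $|h(Z')-(1-\alpha)h(Z)|<\tau$;*

*(b) $z_{[0,\lfloor\alpha L/2\rfloor)}$ appears in every word of $\mathcal B_{3L}(Z')$, and $z\in Z'$ if $z$ is a fixed point;*

*(c) for every $x\in Z$ and every $L$-grid $T$, some point of $Z'$ agrees with $x$ outside $F(T)$.*

*In particular, $\bar d^H(Z,Z')\le\alpha$.*

*Proof.* Fix a gap $g$ and put $u=z_{[0,\lfloor\alpha L\rfloor-2g)}$. Given $(x,T)$, plant $u$ in $x$ at $t-\lfloor\alpha L\rfloor+g$ for every $t\in T$. For large $L$ this defines a sliding block code on a mixing SFT, and its image $W$ satisfies (b) and (c).

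Put $s=L-\lfloor\alpha L\rfloor$. When $T=L\mathbb Z$, arbitrary words of $\mathcal B_s(Z)$ can occupy the intervals $[t,t+s)$, $t\in T$. On the other hand, each point of $W$ is a concatenation of words $vaub$ with $v\in\mathcal B_s(Z)\cup\mathcal B_{s+1}(Z)$ and $|a|=|b|=g$. Thus
$$\frac1L\log|\mathcal B_s(Z)|\le h(W)\le\frac1L\log\bigl(2|\mathscr A|^{2g}|\mathcal B_{s+1}(Z)|\bigr).$$
Both bounds tend to $(1-\alpha)h(Z)$. Take for $Z'$ a Markov approximation of $W$ of sufficiently high order. ∎

**Lemma 9.** *Let $\alpha\le1/10$ and $L\ge20$. Suppose that distinct elements of $P\subseteq\mathbb Z$ are at least $10L^2$ apart. Then there is an $L$-grid $T$ such that $F(T)$ misses $[p,p+L/4)$ for all $p\in P\cup\{0\}$. Moreover, $|F(T)\cap I|\le5\alpha|I|$ whenever $I=[0,n)$ or $I$ is an interval of length at least $L$.*

*Proof.* Every integer at least $L^2$ is a sum of terms equal to $L$ or $L+1$. If $P$ misses $[-3L^2,3L^2]$, we can therefore take $T\supseteq P\cup\{0\}$.

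Otherwise $P$ has exactly one point $p^*$ in this interval. The sets $F(L\mathbb Z)$ and $F(L\mathbb Z+\lfloor L/2\rfloor)$ both miss $[0,L/4)$ and are more than $L/4$ apart. So one of them also misses $[p^*,p^*+L/4)$. Let $T$ agree with the corresponding progression on $[-4L^2,4L^2]$ and contain $P\setminus\{p^*\}$.

An interval $I$ meets at most $|I|/L+2$ components of $F(T)$. The interval $[0,n)$ meets none if $n\le L/4$, and at most $n/L+1\le5n/L$ otherwise. This gives the last assertion. ∎

**Lemma 10.** *Let $0<\theta<1/2$ satisfy $\psi(\theta)+\theta\log|\mathscr A|<h_0$, and let $h(Z)\ge h_0$.*

*(a) For every nonempty word $w$ there is $v\in\mathcal B_{|w|}(Z)$ with $d_{\rm Ham}(v,w)>\theta$.*

*(b) For every large $n$ there is $w\in\mathcal B_n(Z)$ such that $|\{0\le i<n-t:w_i\ne w_{i+t}\}|>\theta n$ for all $1\le t\le\theta n$.*

*Proof.* We have $|\mathcal B_n(Z)|\ge e^{nh_0}$ for every $n$, which gives (a). A word violating (b) is determined by $t$, its first $t$ symbols, the set of mismatches, and the symbols $w_{i+t}$ at the mismatches. There are at most $n|\mathscr A|^{\theta n}e^{n\psi(\theta)}$ such words, and this is less than $e^{nh_0}$ for large $n$. ∎

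### 4.2. The construction

Fix a mixing SFT $Y$, a number $0<h_0<h(Y)$, and $\varepsilon>0$. Choose one of the three types, and either the *minimal case* or the *proximal case*. In the proximal case we assume that $Y$ has a fixed point, denoted $0^\infty$.

Take $\theta$ as in Lemma 10 and put
$$\eta_0=\min(\theta/8,\varepsilon/18),\qquad c=\theta\eta_0/5,\qquad\delta_1=c/10,\qquad n_0=1.$$
Note that $4c<\theta/2$. We construct mixing SFTs $X_1\supseteq X_1'\supseteq X_2\supseteq X_2'\supseteq\cdots$, all containing $0^\infty$ in the proximal case, such that
$$h_0<h(X_k)<h_0/(1-\delta_k).\tag{5}$$

Lemma 8, with $\alpha$ slightly smaller than $1-h_0/h(Y)$, gives $X_1\subseteq Y$ satisfying (5) and
$$\bar d^H(X_1,Y)<1-h_0/h(Y).\tag{6}$$
Suppose $X_k$ is defined. Choose a periodic point $z_k\in X_k$ containing all words of $\mathcal B_k(X_k)$. Let $q_k$ be its period, and set
$$\delta_{k+1}=\delta_k/(10kq_k).$$

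**Step A.** Take $\alpha_k>0$ slightly smaller than $1-h_0/h(X_k)$. By (5), $\alpha_k<\delta_k$. Apply Lemma 8 to $X_k$ and $\alpha_k$, with $z=z_k$ in the minimal case and $z=0^\infty$ in the proximal case. We obtain $L_k$ and $X_k'$, and we can arrange that
$$L_k\ge20n_{k-1},\qquad\alpha_kL_k\ge10(k+q_k),\qquad h_0<h(X_k')<h_0/(1-\delta_{k+1}).$$
For type I the stage ends here: set $X_{k+1}=X_k'$ and $n_k=1$, and let $\Phi_k$ be the identity.

**Step B (types II and III).** Let $g_k$ be a common gap for $X_1,\dots,X_k,X_k'$, and put $r_k=n_{k-1}+4g_k$. Choose $n_k$ so large that Lemma 10(b) provides a word $w_k\in\mathcal B_{n_k}(X_k')$, and
$$\theta n_k\ge10L_k^2,\qquad\lambda_k:=\frac{5r_k}{\theta n_k}\le\delta_{k+1},\qquad\psi(\lambda_k)<h(X_k')-h_0.$$
In particular, $n_k\ge100n_{k-1}$ and $n_{k-1}/n_k\to0$. Write
$$D_k(x,p)=d_{\rm Ham}(x_{[p,p+n_k)},w_k).$$
The choice of $w_k$ and the triangle inequality give
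$$p\ne p',\quad D_k(x,p)\le\theta/2,\quad D_k(x,p')\le\theta/2\quad\Longrightarrow\quad|p-p'|>\theta n_k.\tag{7}$$

We next define a word $v_k$ and the positions *marked* for $x\in X_k'$.

- *Type III.* Let $v_k\in\mathcal B_1(X_k')$ be a symbol, different from $v_{k-1}$ if $k\ge2$. A position $p$ is marked if $D_k(x,p)\le2c$.
- *Type II.* For $k=1$ nothing is marked. For $k\ge2$, choose $v_k\in\mathcal B_{n_{k-1}}(X_k')$ with $d_{\rm Ham}(v_k,w_{k-1})>\theta$. A position $p$ is marked, with *witness* $j\in[1,k)$, if $D_i(x,p)\le c$ for all $j\le i<k$ and $D_k(x,p)\le2c/j$.

Let $\Phi_k\colon X_k'\to X_k'$ plant $v_k$ at all marked positions, using the gap $g_k$. By (7), this is a well-defined sliding block code. It has the following properties.

- **(P1)** It changes a proportion at most $\lambda_k$ of every interval of length at least $n_k$.
- **(P2)** If no position $p$ with $|p|\le\theta n_k/2$ is marked for $x$, then $d^*(x,\Phi_kx)\le\lambda_k$.
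- **(P3)** Suppose $D_k(x,p)\le\theta/2$. If $p$ is marked, then $v_k$ occurs in $\Phi_kx$ at $p$. If not, then $\Phi_kx$ agrees with $x$ on $[p,p+n_{k-1})$.

Indeed, planting at $p$ affects an interval of length at most $r_k$ inside $[p-r_k,p+r_k]$, and $r_k\le\theta n_k/4$. Together with (7), this gives (P3). An interval $I$ meets at most $|I|/(\theta n_k)+2$ affected intervals, which gives (P1). Under the assumption of (P2), the interval $[0,n)$ meets none if $n\le\theta n_k/4$, and at most $n/(\theta n_k)+1\le5n/(\theta n_k)$ otherwise.

Every $x'=\Phi_kx$ obeys the rule of its type at every position $p$:

- **(III$_k$)** If $D_k(x',p)\le c$, then $x'_p=v_k$.
- **(II$_k$)** There is no $j\in[1,k)$ with $D_i(x',p)\le c$ for all $j\le i<k$ and $D_k(x',p)\le c/j$.

To check this, note that $|D_k(x,p)-D_k(x',p)|\le\lambda_k\le c/k$. The first rule follows at once. Suppose that the second fails for $p$ and $j$. Then $D_k(x,p)\le2c/j$. The position $p$ is not marked, since otherwise $D_{k-1}(x',p)>\theta>c$. By (P3), $D_i(x,p)=D_i(x',p)$ for $i<k$. But then $p$ is marked with witness $j$, a contradiction.

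Let $X_{k+1}\subseteq X_k'$ be a Markov approximation of $\Phi_k(X_k')$ with the same words of length $n_k$. All its points obey the rule. By (P1),
$$h(X_{k+1})\ge h(X_k')-\psi(\lambda_k)>h_0,$$
so (5) holds for $k+1$. By (7), no position is marked for a fixed point, so $0^\infty$ survives in the proximal case. This completes the stage.

Put $X=\bigcap_kX_k$.

**Proposition 11.** *The shift space $X$ is $\bar d_{\mathcal M}$-stable and topologically mixing, $X=X^+$, and $h(X)=h_0$. It is minimal in the minimal case and proximal in the proximal case.*

*Proof.* Entropy is continuous along decreasing intersections of shift spaces, so (5) gives $h(X)=h_0$.

In the minimal case, Lemma 8(b) shows that every word of $\mathcal B_k(X)$ occurs with bounded gaps in every point of $X$. In the proximal case, the same holds for the word $0^k$. Any two points then have arbitrarily long runs of zeros at common positions, so they are proximal.

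By construction,
$$\bar d^H(X_k,X_k')\le\delta_k,\qquad\bar d^H(X_k',X_{k+1})\le\delta_{k+1}.\tag{8}$$
Starting from $\mu\in\mathcal M_\sigma(X_k)$, use (2) and (8) to choose successive nearby measures on $X_k',X_{k+1},\dots$. They form a $\bar d_{\mathcal M}$-Cauchy sequence whose limit is carried by $X$. Since $\delta_{i+1}\le\delta_i/10$, this gives
$$\bar d_{\mathcal M}(\mu,\mathcal M_\sigma(X))<2\delta_k.\tag{9}$$
Each $X_k$ is stable and contains $X$, so (9) implies that $X$ is stable.

Let $u\in\mathcal B_k(X)$. Apply Lemma 8(c) to $z_k$ and the grid $L_k\mathbb Z$. Each untouched interval contains at least $(0.9L_k-k-q_k)/q_k\ge L_k/(2q_k)$ occurrences of $u$. So some $\mu\in\mathcal M_\sigma(X_k')$ has $\mu[u]\ge1/(2q_k)$. By (8) and (9), some $\nu\in\mathcal M_\sigma(X)$ is within $3\delta_{k+1}$ of $\mu$. Then
$$\nu[u]\ge\frac1{2q_k}-3k\delta_{k+1}>0.$$
Hence $X=X^+$, and $X$ is mixing by Proposition 4. ∎

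### 4.3. Tracing in $X$

Given $x^K\in X_K$, we define its *descent* $x^K,\tilde x^K,x^{K+1},\tilde x^{K+1},\dots$ as follows. Suppose $x^k\in X_k$ is known, and let
$$P_k=\{p:D_k(x^k,p)\le3c\},$$
with $P_k=\emptyset$ for type I. By (7), Lemma 9 applies to $P_k$, $\alpha_k$ and $L_k$. Use the resulting grid in Lemma 8(c) to obtain $\tilde x^k\in X_k'$ from $x^k$. Then put $x^{k+1}=\Phi_k\tilde x^k$.

The points $x^k$ and $\tilde x^k$ agree on $[p,p+n_{k-1})$ for every $p\in P_k$. They differ on a proportion at most $5\delta_k$ of every interval $[0,n)$, and of every interval of length at least $L_k$.

Say that the descent *spares the origin* if, for every $k\ge K$, no position $p$ with $|p|\le\theta n_k/2$ is marked for $\tilde x^k$. For type I we regard this as always true. Any limit point $x^\infty$ of $(x^k)$ lies in $X$. If the descent spares the origin, then (P2) and lower semicontinuity give
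$$d^*(x^K,x^\infty)\le\sum_{k\ge K}(5\delta_k+\delta_{k+1})<6\delta_K.\tag{10}$$

For types II and III, we first perturb the starting point so that its descent spares the origin.

**Proposition 12.** *Let $X$ come from the construction for type II or III, and let $14\delta_K/\theta\le\eta\le\theta/8$. Assume that either*

*(i) $\theta\eta>4c$, or*

*(ii) the type is II, $K\ge2$, and $\theta\eta>4c/K$.*

*Then $\bar d(x,X)\le17\eta$ for every $x\in X_K$.*

*Proof.* **Moving away from the words $w_k$.** Consider $k=K,K+1,\dots$ in turn. By (7), the current point has at most one position $p$ with $|p|\le\theta n_k/2$ and $D_k(\cdot,p)\le\theta/2$. If there is one, plant at $\lfloor n_k/2\rfloor$ a word of $X_K$ of length $\lceil\eta n_k\rceil$, working in $X_K$ with gap $g_K$. By Lemma 10(a), we can choose this word at distance greater than $\theta$ from the part of $w_k$ that faces it when $w_k$ is placed at $p$.

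Since $2g_K+1\le r_k\le\eta n_k$, this changes at most $2\eta n_k$ symbols. They all lie in $[n_k/4,3n_k/4)\subseteq[p,p+n_k)$. Afterwards $D_k(\cdot,p)\ge\theta\eta$. At the other positions $p'$ with $|p'|\le\theta n_k/2$, we have $D_k(\cdot,p')\ge\theta/2-2\eta\ge\theta\eta$. Later plantings take place beyond $2n_k$ and do not affect these inequalities.

We obtain $\check x\in X_K$ with
$$D_k(\check x,p)\ge\theta\eta\qquad(k\ge K,\ |p|\le\theta n_k/2).\tag{11}$$
If $n_k/4\le n<n_{k+1}/4$, at most $\sum_{i\le k}2\eta n_i\le16\eta n$ symbols of $[0,n)$ have changed. So $\bar d(x,\check x)\le16\eta$.

**Excluding small witnesses.** In case (i), put $x^K=\check x$. In case (ii), obtain $x^K\in X_K$ by planting $v_K$ at all $p$ with $D_K(\check x,p)\le\theta/2$. As in (P1), this changes a proportion at most $\lambda_K\le\delta_K$ of each interval of length at least $n_K$. Consider the descent of $x^K$.

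In case (ii), we claim that for every $k\ge K$:
$$\text{each }p\in P_k\text{ satisfies }D_i(x^k,p)>c\text{ for some }i\in[K-1,k).\tag{12}$$
If $p\in P_K$, then $D_K(\check x,p)\le3c+\delta_K\le\theta/2$. So $v_K$ was planted at $p$, and (12) holds for $k=K$ with $i=K-1$.

Assume (12) for $k$, and let $p$ be any position. If $D_k(x^{k+1},p)>c$, the conclusion for $k+1$ holds with $i=k$. Otherwise $p\in P_k$, because $5\delta_k+\lambda_k\le c$. By the choice of the grid and (P3), the block $x^{k+1}_{[p,p+n_{k-1})}$ equals either $x^k_{[p,p+n_{k-1})}$ or $v_k$. In the first case we keep the index $i$ supplied by (12), and in the second we take $i=k-1$. This proves the claim.

A position $p$ marked for $\tilde x^k$ belongs to $P_k$, so $D_i(\tilde x^k,p)=D_i(x^k,p)$ for $i<k$. By (12), all its witnesses are at least $K$. Thus in case (ii) it satisfies $D_k(\tilde x^k,p)\le2c/K$. In case (i) it satisfies $D_k(\tilde x^k,p)\le2c$ by definition.

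**Conclusion.** On any interval of length $n_k$, the points $\check x$ and $\tilde x^k$ differ on a proportion at most
$$\delta_K+\sum_{i\ge K}(5\delta_i+\delta_{i+1})<7\delta_K\le\theta\eta/2.$$
By (11), $D_k(\tilde x^k,p)\ge\theta\eta/2$ whenever $|p|\le\theta n_k/2$. In either case such a position is not marked, so the descent spares the origin. Now (10) gives
$$\bar d(x,x^\infty)\le16\eta+7\delta_K\le17\eta.\qquad∎$$

**Proposition 13.** *The constructions for types II and III admit a vague pseudo-orbit $y$ for $X$ with the following property. For type II, $\bar d(x,y)>0$ for all $x\in X$. For type III, $\bar d(x,y)\ge c$ for all $x\in X$.*

*Proof.* Define $y$ by $y_{[n_{k-1},n_k)}=(w_k)_{[n_{k-1},n_k)}$ for $k\ge1$, with $y_0$ arbitrary. For each $\ell$, we have $\mathcal B_\ell(X_k')=\mathcal B_\ell(X)$ once $k$ is large. So, with finitely many exceptions, $y_{[i,i+\ell)}\in\mathcal B(X)$ unless $i$ is within $\ell$ of some $n_k$. Hence $y$ is a vague pseudo-orbit. Since $n_{k-1}/n_k\to0$, every $x$ satisfies
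$$\limsup_{k\to\infty}D_k(x,0)\le\bar d(x,y).$$

For type III, suppose that $x\in X$ and $\bar d(x,y)<c$. Rule (III$_k$) gives $x_0=v_k$ for all large $k$, which contradicts $v_k\ne v_{k-1}$.

For type II, suppose that $x\in X$ and $\bar d(x,y)=0$. Choose $j$ such that $D_i(x,0)\le c$ for all $i\ge j$. Then choose $k>j$ with $D_k(x,0)\le c/j$. This contradicts (II$_k$). ∎

### 4.4. The main theorem

**Theorem 14.** *Let $Y$ be a mixing shift of finite type, $0<h_0<h(Y)$, and $\varepsilon>0$. For each of the types I, II and III, there is a minimal, topologically mixing shift space $X\subseteq Y$ of that type with*
$$h(X)=h_0\qquad\text{and}\qquad\bar d^H(X,Y)<1-\frac{h_0}{h(Y)}+\varepsilon.$$
*If $Y$ has a fixed point, the same holds with "proximal" in place of "minimal". In all cases $X=X^+$, and the ergodic measures of $X$ are entropy dense.*

*Proof.* Let $X$ be given by the construction. Proposition 11 gives stability, mixing, the value of the entropy, $X=X^+$, and minimality or proximality. Entropy density follows from stability by [CKKK, Proposition 9].

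We have $\bar d^H(X,X_1)<\varepsilon$. For type I this follows from (10). For the other types, apply Proposition 12(i) with $K=1$ and $\eta=\eta_0$. Together with (6), this proves the bound on $\bar d^H(X,Y)$.

It remains to check the types. Let $g$ be a gap for $X_K$, and let $y$ be an infinite $N$-concatenation for $X$ with $N>g$. Replacing the last $g$ symbols of each constituent word by a connecting word gives $x\in X_K$ with $d^*(x,y)\le g/N$.

*Type I.* By (10), $y$ is within $d^*$-distance $g/N+6\delta_K$ of $X$. Choosing first $K$ and then $N$ large, we see that $X$ has $\bar d$-shadowing and satisfies the hypothesis of Lemma 1. So it has vague specification.

*Type II.* For any $0<\eta\le\theta/8$, Proposition 12(ii) applies to all large $K$ and gives $\bar d(y,X)\le g/N+17\eta$. So $X$ has $\bar d$-shadowing. By Proposition 13, it does not have vague specification.

*Type III.* For every $N$, a vague pseudo-orbit becomes an $N$-concatenation after changes of density zero. Thus $\bar d$-shadowing would put every vague pseudo-orbit at $\bar d$-distance zero from $X$. Proposition 13 rules this out. ∎

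The hypotheses on $h_0$ and on the fixed point are necessary. By Proposition 4, a stable shift of entropy zero has a single fixed point as its measure center. A proper subshift of $Y$ has entropy smaller than $h(Y)$, and $Y$ itself is neither minimal nor proximal. Finally, every proximal system has a fixed point.

**Corollary 15.** *Let $Z$ be a surjective shift space with more than one point. Then $Z$ has $\bar d$-shadowing if and only if it is a $\bar d^H$-limit of minimal mixing shift spaces with vague specification. It is a limit of proximal such spaces if and only if it has $\bar d$-shadowing and a fixed point.*

*Proof.* If $Z$ has $\bar d$-shadowing, its Markov approximations are eventually mixing SFTs of positive entropy, and they converge to $Z$ in $\bar d^H$. Apply Theorem 14 to them, with $h_0/h(Y)\to1$ and $\varepsilon\to0$.

Conversely, $\bar d$-shadowing passes to $\bar d^H$-limits [KKK]. If all the approximating spaces have fixed points, then $\bar d(a^\infty,Z)=0$ for some symbol $a$. Hence $Z$ contains arbitrarily long runs of $a$, and $a^\infty\in Z$. ∎

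**Corollary 16.**

*(a) Average shadowing does not imply asymptotic average shadowing, even for minimal, or proximal, mixing shift spaces.*

*(b) A minimal, or proximal, mixing $\bar d_{\mathcal M}$-stable shift space need not be $\bar d$-approachable.*

*(c) Neither average shadowing nor asymptotic average shadowing passes to the measure center.*

*(d) A system with partial shadowing need not be Besicovitch complete.*

*Proof.* For (a), take a type II example and use the equivalences from [CT]. For (b), take a type III example and use [KKK, Theorem 6].

For (c), let $X$ be of type III as in Theorem 14. By Theorem 2, $\widehat X$ has asymptotic average shadowing, and hence average shadowing [WOC]. Its measure center is $X$, which has neither property.

For (d), a type II example has partial shadowing by Remark 3. By [CT], a surjective Besicovitch complete system with average shadowing has asymptotic average shadowing. So this example is not Besicovitch complete. ∎

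Part (a) answers the second part of [KKO, Question 10.3], and (b) answers the question in [CKKK, Section 2]. Part (c) answers [KKO, Question 10.1] for the two shadowing properties and shows that the converse of [CKKK, Theorem 17] fails. Part (d) answers the closing question of [CK].

**Remark 17.** It is stated in [CKKK, Theorem 18] that the intersection of a decreasing sequence of mixing sofic shifts with $\sum_k\bar d^H(X_k,X_{k+1})<\infty$ has $\bar d$-shadowing. By (8), the construction for type III satisfies this hypothesis, so it is a counterexample. The argument for (9) shows that summability does give convergence of the simplices of measures, and hence stability. For individual points, successive corrections of small density can alter the same coordinate infinitely often. Control in $d^*$, as in (10), prevents this. Theorem 14 establishes the existence of minimal and proximal examples independently of that criterion.
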